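# BOSON EXCHANGE AND SYMMETRY OF THE GROUND STATE IN LARGE SPHERICAL JAHN-TELLER SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-energy spectrum of the linear Jahn-Teller systems $L\otimes l$ in the limit of large electronic angular momentum $L$, at fixed coupling. For even $l=L$ we prove that the ground state becomes nondegenerate at a universal coupling $g_c\approx6.7$, and that its gap grows to a full vibrational quantum. For $|l-L|=1,2,3$ the ground state switches instead to angular momentum $3,4,7$. We also obtain an exact two-mode phase diagram and construct, for every large even $L$, a system with a Berry phase and a nondegenerate ground state.

## I. Introduction

A degenerate electronic level coupled linearly to vibrations usually passes its symmetry on to the vibronic ground state [1]. Ham traced this rule to the Berry phase acquired along the set of optimal distortions, the Jahn-Teller manifold (JTM) [2]. His argument extends to the models of maximal continuous symmetry [3], and for $E\otimes e$ the order of the levels has recently been proved [4]. The rule fails in the icosahedral $H\otimes h$ problem, whose spherical form is $(L=2)\otimes(l=2)$. There a singlet becomes the ground state at strong coupling [5,6,10].

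De Los Rios and Manini [7] predicted the same inversion in every system $L\otimes l$ with even $l=L$, and found it numerically for $L=4$, near $g=8$. They also drew a qualitative phase diagram for $2\otimes(2\oplus4)$, in which the singlet coexists with a Berry phase. Later they supported the prediction by an argument on tangencies of the adiabatic sheets [8,9]. To our knowledge the inversion has not been established for any $L>4$.

In this paper we prove it for all sufficiently large even $L$, and we locate it. The method covers every mode with $l/L$ away from $0$ and $2$. Our limit is $L\to\infty$ at fixed coupling, which may be arbitrarily large. The opposite order, infinite coupling at fixed $L$, is not settled here.

Two ingredients come from other fields. Amit and Roginsky proposed that large spins suppress most diagrams built from $3j$ vertices [11,12]. Non-crossing diagrams lead to a chain with a linear potential, solved by Bessel functions, as for a hole in an Ising antiferromagnet [13]. We add a control of the crossed processes in operator norm, in all symmetry sectors at once. Some of them survive the limit, and these decide the ground state.

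## II. Symmetry and exchange considerations

### A. The model

Let $\mathcal E$ be the electronic space, of angular momentum $L$ and dimension $N=2L+1$. It is coupled to finitely many modes of even angular momenta $l_0,\dots,l_r$ and common frequency, with $\hbar\omega=1$:

$$H=\hat n-\gamma(A+A^\dagger),\qquad A=\sum_a b_aV^a .\tag{1}$$

The index $a$ labels a real basis of the one-vibron space $\mathcal V$, and $\hat n=\sum_a b_a^\dagger b_a$. The real symmetric matrices $V^a$ are proportional to Clebsch-Gordan coefficients. The sum of $V^aV^a$ over mode $i$ equals a weight $p_i\ge0$, with $\sum_ip_i=1$. For one mode with $l=L$, the coupling constant of Ref. [8] is $g=2\gamma$.

We let $L\to\infty$ with $\delta=l_0-L$ fixed, and we write $p=p_0$. For $i\ge1$ we assume that $|l_i-L|\to\infty$ and that $l_i/L$ stays in a compact subset of $(0,2)$. The case $p=0$ is allowed. The symbol $o(1)$ refers to this limit, in norm for operators.

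Completing the square in each $b_a$ gives, for $\theta>0$,

$$\theta\hat n\mp\gamma(A+A^\dagger)\ge-\gamma^2/\theta .\tag{2}$$

Emission of a vibron is described by the isometry $W\psi=\sum_a|a\rangle\otimes V^a\psi$. On the space $\mathcal H_n$ of $n$-vibron states, $A^\dagger$ is $\sqrt{n+1}\,W$ followed by symmetrization. The Bose commutation rules give

$$AA^\dagger=1+K,\qquad K=\sum_{i=1}^nX_i,\qquad X=\sum_{a,b}|b\rangle\langle a|\otimes V^aV^b .\tag{3}$$

Here $X_i$ is $X$ acting on the electron and the $i$-th vibron. The operator $X$ emits a new vibron, exchanges it with the old one, and absorbs the old one. Thus $X=W^\dagger(\text{swap})W$ and $\|X\|\le1$.

### B. The exchange eigenvalues

$X$ conserves the total angular momentum $J$ of electron and vibron. Consider three spins $\mathbf S,\mathbf T,\mathbf T'$ of lengths $L,l,l'$, coupled to $J$. Let $|x\rangle$ be the state in which $\mathbf S+\mathbf T$ has length $x$. Let $v_x$ be its overlap with the state in which $\mathbf S+\mathbf T'$ has length $L$. The element of $X$ between modes $l=l_i$ and $l'=l_j$ is $\pm\sqrt{p_ip_j}\,v_L$.

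**Lemma 1.** *Let $l/L$ and $l'/L$ lie in a fixed compact subset of $(0,2)$. For every $\eta>0$ there is a $J_0$ such that $|v_L|\le\eta$ whenever $L,J>J_0$.*

*Proof.* Write $[x]=x(x+1)$. The unit vector $v$ obeys $2\,\mathbf S\cdot\mathbf T'v=-[l']v$. With suitable phases this is the standard recurrence [15]

$$\alpha_{x+1}v_{x+1}+\beta_xv_x+\alpha_xv_{x-1}=0,$$

$$\alpha_x^2=\frac{(x^2-(L-l)^2)((L+l+1)^2-x^2)(x^2-(J-l')^2)((J+l'+1)^2-x^2)}{4x^2(4x^2-1)},$$

$$\beta_x=\frac{([x]+[L]-[l])([J]-[x]-[l'])}{2[x]}+[l'] .$$

Suppose that $|v_L|>\eta$ along a sequence with $L,J\to\infty$. Passing to a subsequence, we may assume $(l,l',J)/L\to(c,c',j)$.

It suffices to find a common scale on which $\alpha_{L+m}\to\alpha$ and $\beta_{L+m}\to\beta$ for each fixed $m$, with $(\alpha,\beta)\ne(0,0)$. If $\alpha=0$, the equation at $x=L$ forces $v_L\to0$. If $\alpha\ne0$, a weak limit of $(v_{L+m})_m$ is a nonzero square-summable solution on $\mathbb Z$ of a recurrence with constant coefficients. Fourier transformation shows that no such solution exists. Since $|v_L|$ is symmetric in $l$ and $l'$, we may use either order of the two vibrons.

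For $j>0$ the scale $L^2$ gives

$$\alpha^2=\tfrac1{16}c^2(4-c^2)\big(1-(j-c')^2\big)\big((j+c')^2-1\big),\qquad \beta=\tfrac12(2-c^2)(j^2-1-c'^2)+c'^2 .$$

Both vanish only if $j^2=(1+s)^2$ and $s=c^2-2$, where $s$ is one of $\pm c'$. Suppose they also vanish in the opposite order. Then some $s'=\pm c$ satisfies

$$s=s'^2-2,\qquad s'=s^2-2,\qquad (1+s)^2=(1+s')^2 .$$

If $s\neq s'$, the first two equations give $s+s'=-1$ and the third gives $s+s'=-2$. Hence $s=s'\in\{-1,2\}$, which means $j=0$ or $c=2$. Both are excluded.

For $j=0$ the triangle rules give $|l-L|,|l'-L|\le J$. We may assume $(l-L)/J\to z$ and $(l'-L)/J\to z'$. The scale $LJ$ gives $\alpha^2=\frac34(1-z'^2)$ and $\beta=2z+z'$. These vanish together only if $|z'|=1$ and $|z|=\frac12$, which cannot hold in both orders. ∎

At fixed $J$ and large $L$, only the mode $l=l_0$ can couple with the electron to $J$, and only if $J\ge|\delta|$. The eigenvalue of $X$ is then

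$$p\,(2L+1)\begin{Bmatrix}l&L&L\\ l&L&J\end{Bmatrix}.$$

We use Edmonds' formula [14]. For fixed $f,m,n$ and large $a,b,c$ forming a triangle with angle $\vartheta$ between $a$ and $b$,

$$\sqrt{(2a+1)(2b+1)}\begin{Bmatrix}a&b&c\\ b+m&a+n&f\end{Bmatrix}=(-1)^{a+b+c+f+m}d^f_{mn}(\vartheta)+o(1).$$

Here $\vartheta\to\pi/3$ and $m=-n=\delta$. The eigenvalue therefore tends to $p\,d_J$, where

$$d_J=d^J_{\delta\delta}(2\pi/3)=4^{-J}\sum_s(-3)^s\binom{J-\delta}{s}\binom{J+\delta}{s}.\tag{4}$$

By Lemma 1, $d_J\to0$ as $J\to\infty$, uniformly in $\delta$. We put $k_*=p\max_Jd_J\ge0$.

Exchange thus matters only when the electron and a vibron nearly cancel their angular momenta. The next lemma shows that the electron can do so with only one vibron at a time, and that a further emission destroys the correlation.

**Lemma 2.** *On $\mathcal H_n$, for each fixed $n$, we have $K\le k_*+o(1)$ and $KA^\dagger=o(1)$.*

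*Proof.* Fix $\eta$, and let $P$ project $\mathcal V\otimes\mathcal E$ on $J\le J_0$. For large $L$ its rank $\rho$ is at most $(J_0+1)^2$, and

$$X\le(k_*+o(1))P+\eta,\qquad X^2\le P+\eta^2 .$$

By Schur's lemma, the partial trace of $P$ over $\mathcal V$ is $\rho/N$ times the identity. Taking a trace over the electron and two vibrons, we get

$$\|P_iP_j\|^2\le\operatorname{tr}P_iP_j=\rho^2/N .$$

Hence $\|\sum_iP_i\|\le1+n\rho/\sqrt N$, and $K\le k_*+n\eta+o(1)$.

Since $K$ commutes with symmetrization, the second claim reduces to bounding each $X_iW$. For the newly emitted vibron, the range of $W$ has $J=L>J_0$, so $\|X_{n+1}W\|\le\eta$.

For an old vibron, $\|X_iW\|^2\le\|P_iW\|^2+\eta^2$. Consider $P_iW$ as a map on the electron and vibron $i$. It commutes with rotations, and its squared Hilbert-Schmidt norm is $\rho$. Its range contains only angular momenta of at least $l_{\min}-J_0$, where $l_{\min}$ is the smallest $l_i$. Each nonzero singular value therefore has multiplicity above $2(l_{\min}-J_0)$, and

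$$\|P_iW\|^2\le\frac{\rho}{2(l_{\min}-J_0)}=o(1).$$

As $\eta$ is arbitrary, both claims follow. ∎

### C. The limiting chains

For $k>-1$, let $h(k)$ be the tridiagonal matrix on sites $n=0,1,2,\dots$ with diagonal entries $n$. Its first off-diagonal entry is $-\gamma\sqrt{1+k}$ and the others are $-\gamma$. Its lowest eigenvalue $\varepsilon(k)$ is strictly decreasing in $k$. Let $u_n>0$ be the ground state of $h(0)$, and put $R(\gamma)=u_2/u_0$.

**Lemma 3.** *(a) Each ratio $u_{n+1}/u_n$ increases strictly with $\gamma$, and $u_n/u_0\to n+1$ as $\gamma\to\infty$. In particular $R$ increases from $0$ to $3$.*

*(b) For $n\ge1$, the number $n+\varepsilon(k)-\varepsilon(0)$ has the sign of $u_{n-1}-ku_{n+1}$.*

*Proof.* We have $\gamma(u_{n+1}+u_{n-1})=(n-\varepsilon(0))u_n$, with $u_{-1}=0$. Let $u'$ belong to a coupling $\gamma'>\gamma$. The Wronskian $u'_{n+1}u_n-u_{n+1}u'_n$ vanishes at $n=-1$ and at infinity. Its increments are $u_nu'_n$ times a strictly decreasing linear function of $n$. It is therefore positive for all $n\ge0$, which proves monotonicity.

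We have $h(0)\ge-2\gamma$, and a trial state spread evenly over many sites shows that $\varepsilon(0)/\gamma\to-2$. The recurrence then gives $u_n/u_0\to n+1$. As $\gamma\to0$ the ground state concentrates on site $0$, so $R\to0$.

For (b), apply $n+h(k)-\varepsilon(0)$ to the positive vector $(u_n/\sqrt{1+k},u_{n+1},u_{n+2},\dots)$. Only the first entry of the result survives, and it equals $\gamma(u_{n-1}-ku_{n+1})/\sqrt{1+k}$. Taking the scalar product with the positive ground state of $h(k)$ gives the claim. ∎

The recurrence is solved by the Bessel functions $u_n=\mathcal J_{n-\varepsilon(0)}(2\gamma)$. Put $\nu=-1-\varepsilon(0)$, and let $j_{\nu,1}$ be the first positive zero of $\mathcal J_\nu$. The boundary condition and the first two steps of the recurrence give

$$2\gamma=j_{\nu,1},\qquad R=\frac{4(\nu+1)(\nu+2)}{j_{\nu,1}^2}-1 .\tag{5}$$

## III. Results

### A. The low-energy spectrum

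We introduce a *bare level* $E_b$, of angular momentum $L$, and *exchange levels* $E_J$, of angular momenta $J\ge|\delta|$:

$$E_b=\varepsilon(0),\qquad E_J=1+\varepsilon(p\,d_J).\tag{6}$$

The lowest of them is $E_*=\min\{\varepsilon(0),1+\varepsilon(k_*)\}$.

**Theorem 1.** *Fix $\gamma>0$ and an energy $E<E_*+1$ different from all the levels (6). For large $L$, the states of $H$ below $E$ consist of exactly one multiplet for each level (6) below $E$, with the stated angular momentum. Their energies converge to those levels.*

*Proof.* We count the negative eigenvalues of $H-E$ in each symmetry sector by eliminating the spaces $\mathcal H_n$ one after another. Each elimination is a rotation-invariant congruence, so the counts add [16].

*Truncation.* By (2), $H\ge\hat n/2-2\gamma^2$. For large $M$, eliminating all states with $n>M$ therefore only subtracts from the block $\mathcal H_M$ a positive operator of norm at most

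$$\frac{\gamma^2(M+1)}{(M+1)/2-2\gamma^2-E}\le4\gamma^2 .$$

The required count lies between the counts for two matrices truncated at $n=M$. Their last diagonal blocks are $F_M=M-E-\tau$, with $\tau=0$ and $\tau=4\gamma^2$. We show that these two counts agree. Successive elimination produces the blocks

$$F_n=n-E-\gamma^2AF_{n+1}^{-1}A^\dagger\quad\text{on }\mathcal H_n .$$

*The scalar recursion.* Put $f_M=M-E-\tau$ and, for $n<M$,

$$\phi_n(k)=n-E-\frac{\gamma^2(1+k)}{f_{n+1}},\qquad f_n=\phi_n(0).$$

For $n\ge E+\tau+3\gamma$, induction gives $f_n\ge2\gamma$ and $\phi_n(k)\ge2\gamma$ for $k\le1$. In that range the recursion contracts by a factor of at least $4$ at each step.

Because $E<1+\varepsilon(0)$, the chains $n+1+h(0)-E$ are positive for all $n\ge0$. Hence, as $M\to\infty$, $\phi_n(k)$ converges to the Schur complement of $n+h(k)-E$ on its first site. That complement has the sign of $n+\varepsilon(k)-E$. Since also $E<2+\varepsilon(k_*)$, we can fix $M$ so large that, for both values of $\tau$:

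- $f_n>0$ for $n\ge1$, and $\phi_n(k_*)>0$ for $n\ge2$;
- $\phi_1(p\,d_J)$ has the sign of $E_J-E$ for every $J$;
- $f_0$ has the sign of $E_b-E$.

The second item involves only finitely many conditions, since $d_J\to0$ and $\phi_1(0)=f_1$ has a positive limit.

*The operator recursion.* We claim that $F_n=\phi_n(K)+o(1)$ for $n<M$. For $n=M-1$ this is exact, by (3). Suppose that it holds on $\mathcal H_{n+1}$.

First, $F_{n+1}^{-1}$ is bounded uniformly in $L$. For $n+1\ge2$ this follows from $K\le k_*+o(1)$, which makes $F_{n+1}$ uniformly positive. For $n+1=1$ we have $K=X$. Its eigenvalues either converge to the numbers $p\,d_J$ or are uniformly small, so they stay away from the zero of $\phi_1$.

Second, Lemma 2 gives $F_{n+1}A^\dagger=f_{n+1}A^\dagger+o(1)$. Therefore $F_{n+1}^{-1}A^\dagger=A^\dagger/f_{n+1}+o(1)$, and (3) proves the claim on $\mathcal H_n$.

*The count.* The blocks with $n\ge2$ are positive. The negative subspace of $F_1$ contains one multiplet $J$ for each $E_J<E$. The block $F_0=f_0+o(1)$ acts on $\mathcal E$, and it is negative exactly when $E_b<E$. This holds for both values of $\tau$, which proves the count. Varying $E$ gives the convergence of the energies. ∎

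The proof is unchanged if $\gamma$ and the weights depend on $L$ and converge. By compactness, the conclusions below therefore hold uniformly on compact sets of couplings that avoid the crossing.

Lemma 3(b) with $n=1$ now gives the central criterion. *For large $L$, the ground state has the electronic symmetry if $k_*R(\gamma)<1$. If $k_*R(\gamma)>1$, its angular momentum is a value of $J$ that maximizes $d_J$.* As $R$ increases from $0$ to $3$, the limiting ground level changes symmetry exactly once if $k_*>1/3$, and never otherwise.

### B. One mode

Take $p=1$. We first find the largest $d_J$ for $|\delta|\le3$. Equation (4) is even in $\delta$, so let $\delta\ge0$. It equals the average over $\varphi$ of

$$\Big(\tfrac12+\tfrac{i\sqrt3}2e^{i\varphi}\Big)^{J+\delta}\Big(\tfrac12+\tfrac{i\sqrt3}2e^{-i\varphi}\Big)^{J-\delta}.$$

With $y=\frac{\sqrt3}2\sin\varphi$, this yields

$$|d_J|\le\big\langle(1-y^2)^{(J-\delta)/2}(1+y)^\delta\big\rangle .\tag{7}$$

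The bound decreases with $J$, and for even $J-\delta$ it is the average of a trigonometric polynomial. The table lists rounded values of (4) up to the point where (7) takes over.

| $\delta$ | $d_J$ for $J=\delta,\delta+1,\dots$ | bound (7) |
|---|---|---|
| 0 | **1**, −0.50, −0.13, 0.44, −0.29, −0.09 | below 0.38 for $J\ge6$ |
| 1 | 0.25, −0.50, **0.48**, −0.17 | below 0.47 for $J\ge5$ |
| 2 | 0.06, −0.22, **0.39**, −0.43, 0.25, 0.05, −0.28, 0.26 | below 0.36 for $J\ge10$ |
| 3 | 0.02, −0.08, 0.20, −0.34, **0.39**, −0.28, 0.04, 0.20, −0.27, 0.14 | below 0.37 for $J\ge13$ |

The maxima are $1$, $31/64$, $25/64$ and $6361/16384$. They are attained at $J=0,3,4,7$, and all exceed $1/3$.

**Theorem 2.** *Consider the single-mode system $L\otimes l$ at a fixed coupling $\gamma$, with $L$ sufficiently large.*

*(a) Let $l=L$ be even, and define $\gamma_c$ by $R(\gamma_c)=1$. The ground state is a multiplet of angular momentum $L$ for $\gamma<\gamma_c$, and it is nondegenerate for $\gamma>\gamma_c$. For all large $\gamma$, the gap above it is at least $1-o(1)$.*

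*(b) Let $|l-L|=1,2,3$. The ground state has angular momentum $L$ below a critical coupling, and angular momentum $3,4,7$, respectively, above it. The critical couplings solve $R=64/31$, $64/25$ and $16384/6361$.*

*(c) There is a $\delta_0$, independent of $\gamma$, such that the ground state has angular momentum $L$ whenever $|l-L|\ge\delta_0$ and $l/L$ stays in a compact subset of $(0,2)$.*

*Proof.* The symmetries in (a) and (b) follow from the criterion and the table.

For the gap, the table gives $d_J\le7/16$ for $J\ge1$. Since $u_3/u_1<2$, Lemma 3(b) with $n=2$ gives $E_J>E_b-1$ for all these $J$. For large $\gamma$ we have $u_4>u_2$, and Lemma 3(b) with $n=3$ gives $E_0<E_b-2$. No other level (6) then lies within one quantum of $E_0$.

For (c), choose $\delta_0$ so that $d_J<1/3$ for all $J\ge\delta_0$, uniformly in $\delta$. Any sequence of counterexamples has a subsequence on which $l-L$ is constant or diverges. In the first case $k_*<1/3$. In the second, Theorem 1 applies with $p=0$. ∎

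By (5), the crossing in (a) occurs at

$$g_c=2\gamma_c=j_{\nu,1},\qquad\text{where}\quad j_{\nu,1}^2=2(\nu+1)(\nu+2).\tag{8}$$

The tabulated zeros $j_{3,1}=6.380$ and $j_{7/2,1}=6.988$ [17] give $R=0.965$ and $R=1.027$. Thus $6.38<g_c<6.99$, and interpolation gives $g_c\approx6.7$. This is close to the value $g\approx8$ found for $L=4$ [7,8].

### C. Two modes and the Berry phase

Consider $L\otimes(L\oplus l')$ with $L$ even and $l'$ far from $L$, in the sense of Sec. II A. The two couplings are $\gamma_L=\gamma\sqrt p$ and $\gamma_{l'}=\gamma\sqrt{1-p}$. Here $k_*=p$, so the boundary of the singlet region is exactly

$$\frac{\gamma_{l'}^2}{\gamma_L^2}=R\Big(\sqrt{\gamma_L^2+\gamma_{l'}^2}\Big)-1 .\tag{9}$$

It is a single curve. It leaves the $\gamma_L$ axis at $\gamma_c$, and along it $\gamma_{l'}/\gamma_L$ increases to $\sqrt2$. This is an exact large-$L$ counterpart of the diagram sketched in Ref. [7].

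To obtain a provable Berry phase we take $l'=2L$, as in $2\otimes(2\oplus4)$. Let $H_L$ be the Hamiltonian (1) of the single mode $l=L$, with $\gamma>\gamma_c$. By Theorem 1 there is a $\Delta>0$ such that its singlet lies at least $\Delta$ below all other states, for all large even $L$. We add a mode $2L$ of arbitrary frequency $\omega$:

$$H'=H_L+\omega\hat n'-\sqrt{w\omega}\,B,\qquad B=\sum_a(b'_a+b_a'^\dagger)U^a,\qquad\sum_aU^aU^a=1 .$$

The dimensionless coupling $\sqrt{w/\omega}$ of this mode can be arbitrarily large.

**Theorem 3.** *Fix $\gamma>\gamma_c$ and $0<w\le\Delta/8$. For all large even $L$ and every $\omega>0$, the ground state of $H'$ is nondegenerate. The JTM of $H'$ is a single orbit of the rotation group. On it the lowest electronic level is simple, and it contains a loop of Berry phase $\pi$.*

*Proof. The ground state.* Let $\Pi$ project on the singlet of $H_L$, of energy $E_s$. Rotational invariance gives $\Pi B\Pi=0$ and

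$$\Pi B^2\Pi=\frac{1}{4L+1}\sum_a(b'_a+b_a'^\dagger)^2\,\Pi\le(\hat n'+2)\Pi .$$

We bound the off-diagonal part of $\sqrt{w\omega}\,B$ by $\frac\Delta2\Pi^\perp+\frac{2w\omega}\Delta\Pi B^2\Pi$. On the range of $\Pi^\perp$ we use $\omega\hat n'-\sqrt{w\omega}\,B\ge-w$, which is (2). The result is

$$H'-E_s\ge\tfrac\omega4(3\hat n'-2)\Pi+\tfrac38\Delta\,\Pi^\perp .$$

The right side has only one nonpositive eigenvalue, so the second eigenvalue of $H'$ exceeds $E_s$. The product of the singlet and the new vacuum has mean energy $E_s$. The ground state is therefore nondegenerate.

*The static problem.* Write $\phi\chi$ for the projection of $\phi\otimes\chi$ on total angular momentum $2L$. This is the product of the corresponding binary forms. Let $D(\phi,\chi)$ be the vector with components $\langle\phi|V^a|\chi\rangle$. Minimizing over the distortions shows that the JTM is the image of the real unit vectors $\psi$ that maximize

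$$\mathcal U(\psi)=\gamma^2Q(\psi)+w\,\frac{2L+1}{4L+1}\,\Phi(\psi),\qquad Q=|D(\psi,\psi)|^2,\quad\Phi=\|\psi^2\|^2 .$$

The first term is small. For real unit vectors $q$ and $\psi$, in the notation of Lemma 2,

$$\Big\|\sum_aq_aV^a\psi\Big\|^2=\langle q\otimes\psi|X|q\otimes\psi\rangle\le\eta+\rho/N .$$

Hence $|D(\phi,\chi)|\le\lambda$ for all real unit vectors, with $\lambda=o(1)$.

We next study $\Phi$. A real state has $\langle\mathbf S\rangle=0$, so the mean squared total angular momentum of $\psi\otimes\psi$ is $2L(L+1)$. It follows that

$$\Phi\le\frac{L+1}{2L+1}=\frac12+o(1).\tag{10}$$

Let $e_j$ be the electronic state with $S_z=L-j$, and let $\tilde e_j$ be the similar basis for angular momentum $2L$. Put $\chi=(e_0+e_{2L})/\sqrt2$. The Clebsch-Gordan coefficients give

$$e_0e_j=\kappa_j\tilde e_j,\qquad\kappa_j^2=\binom{2L}{j}\Big/\binom{4L}{j}\le2^{-j},\qquad\chi^2=\tfrac12(\tilde e_0+\tilde e_{4L})+\kappa_{2L}\tilde e_{2L}.$$

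In particular $\Phi(\chi)\ge\frac12$.

Rotate $\psi$ so that its overlap with the spin coherent states $|\mathbf n\rangle$ is largest at $e_0$, and positive there. Stationarity removes the component $e_1$, and reality removes $e_{2L-1}$. Thus $\psi=t\chi+s\phi$ with $t,s\ge0$ and $t^2+s^2=1$, where $\phi$ is a real unit vector supported on $2\le j\le2L-2$. The coherent-state resolutions of the identity give

$$\Phi(\psi)=(4L+1)\int|\langle\mathbf n|\psi\rangle|^4\frac{d\mathbf n}{4\pi}\le\frac{4L+1}{2L+1}\,\frac{t^2}2\le t^2 .\tag{11}$$

Let $\xi^2$ be the weight of $\phi$ on $4\le j\le2L-4$. The vectors $e_0\phi$ and $e_{2L}\phi$ have disjoint supports, and $|\phi_j|=|\phi_{2L-j}|$. Therefore

$$\|\chi\phi\|^2=\sum_j\kappa_j^2|\phi_j|^2\le\frac{1-\xi^2}8+\frac{\xi^2}{32}+o(1).$$

The vector $\phi^2$ is supported on $4\le j\le4L-4$. The part of $\chi\phi$ in that range has squared norm at most $\xi^2/32+o(1)$. Moreover $\chi^2\perp\chi\phi$ and $|\langle\chi^2,\phi^2\rangle|\le\kappa_{2L}$.

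We expand $\psi^2=t^2\chi^2+2ts\,\chi\phi+s^2\phi^2$ and apply (10) to $\phi$. Uniformly in $\psi$,

$$2\Phi(\psi)\le2t^4\Phi(\chi)+s^2\Big[t^2\big(1-\tfrac34\xi^2\big)+ts\xi+s^2+o(1)\Big].$$

Since $ts\xi-\frac34t^2\xi^2\le s^2/3$ and $1-t^4=s^2(1+t^2)$, this implies

$$2\big[\Phi(\chi)-\Phi(\psi)\big]\ge s^2\big[t^2-\tfrac13s^2-o(1)\big].\tag{12}$$

The vector $D(\chi,\chi)$ has only the azimuthal component $m=0$, which $D(\chi,\phi)$ lacks. The term linear in $s$ therefore drops out of $Q(\psi)$, and

$$Q(\psi)\le Q(\chi)+11\lambda^2s^2 .\tag{13}$$

Now let $\psi$ maximize $\mathcal U$. Then $\Phi(\psi)\ge\frac12-o(1)$, so $t^2\ge\frac12-o(1)$ by (11). Equations (12) and (13) give

$$0\ge\mathcal U(\chi)-\mathcal U(\psi)\ge s^2\big[\tfrac w{12}-o(1)\big].$$

For large $L$ this forces $s=0$. The maximizers are thus exactly the rotations of $\chi$.

*The phase.* At a point of the JTM, every real lowest electronic state $\psi$ is a maximizer, and the distortion of the mode $2L$ determines $\psi^2$. A binary form is fixed up to sign by its square, so the lowest level is simple. Finally, rotate about the $z$ axis through angles from $0$ to $\pi/L$. The distortion returns to its starting point, while the real eigenvector passes continuously from $\chi$ to $-\chi$. ∎

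## IV. Discussion

The inversion found here is caused by Bose exchange. In $L\otimes L$ the electron and one vibron can form a singlet. When the electron emits a second vibron, it can reabsorb either one with the same amplitude, so the first bond of the singlet chain is stronger by a factor $\sqrt2$. Above $\gamma_c$ this gain outweighs the cost of the extra quantum. The mechanism accounts for the observation in Ref. [8] that the singlet descends from the one-vibron multiplet.

The ground states with $J=3,4,7$ have neither the electronic symmetry nor the trivial one. Ref. [9] raised the possibility of such ground states, although as an effect of the geometric phase. They also show that a change of symmetry can occur for $l<L$, where Ref. [9] expected none.

Our results have definite limits. The static stabilization energy of $L\otimes L$ is at most $\gamma^2\lambda^2$, which vanishes as $L\to\infty$. The crossing therefore occurs before an adiabatic trough has formed, and we do not exclude further crossings at couplings that diverge with $L$. For this reason the prediction of Ref. [7] remains open for $g\to\infty$ at a given $L$. The proofs give no numerical value for the size of $L$ required. We have also not determined whether any of the finitely many values $4\le|\delta|<\delta_0$ satisfies $\max_Jd_J>1/3$.

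In summary, at large $L$ the symmetry of the ground state is decided by comparing the exchange eigenvalue $k_*$ with $1/R(\gamma)$. This criterion establishes the singlet ground state of $L\otimes L$ above a universal coupling, gives three further families in which the symmetry changes, and fixes the two-mode phase boundary. The coexistence of a Berry phase with a nondegenerate ground state, found in Ref. [7] for $L=2$, occurs for every sufficiently large even $L$.
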